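\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PG}{\operatorname{PG}}

\title{Volumes of spanning sets, subfield obstructions and sum-product estimates in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covert, Hart, Iosevich, Koh and Rudnev showed that the $d\times d$ determinants with entries in $A\subset\F_q$ cover $\F_q$ if $d\ge4$ and $|A|>\sqrt q$. We remove the product structure from this theorem and go below its threshold. For an absolute $\epsilon>0$, large $q$ and all $d\ge5$, a spanning subset of $\F_q^d$ with at least $q^{\frac{d-1}2-\epsilon}$ directions determines every volume, unless it lies in the cone over a Baer subgeometry. Versions of this statement hold for $d=3,4$. In particular, for $d\ge4$ and $|A|\ge q^{\frac12-\frac\epsilon4}$, the determinants cover $\F_q$ unless $A$ lies in a dilate of $\F_{\sqrt q}$. For large odd square $q$ and all $d\ge3$, we find the exact size of the largest spanning set that misses a volume.

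In three dimensions we lower the exponent for product-like sets from $\frac{15}8$ to $\frac53$. Over prime fields we obtain $\frac85$, and $\frac32$ up to a logarithm for product sets.
\end{abstract}

\tableofcontents

\section{Introduction}

The sum-product theorem of Bourgain, Katz and Tao (\cite{BKT}) says that a subset of a finite field grows under addition or multiplication unless it is close to a dilate of a subfield. A companion problem is to decide when a given polynomial, evaluated on a given set, takes every value in the field. For the dot product the basic estimate is due to Hart and Iosevich (\cite{HI}); the version for two sets follows from \cite[Theorem 2.1]{CHIKR}.

\begin{theorem}\label{incidence}
Let $X,Y\subset\F_q^d$. If some $t\ne0$ is not of the form $x\cdot y$ with $x\in X$ and $y\in Y$, then $|X||Y|\le q^{d+1}$.
\end{theorem}

Covert, Hart, Iosevich, Koh and Rudnev (\cite{CHIKR}) studied the same problem for the set of volumes
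$$\vol(E)=\{\det(x^1,\dots,x^d):x^j\in E\},\qquad E\subset\F_q^d.$$
They call $E$ \emph{product-like} if each $n$-dimensional subspace contains at most $\kappa|E|^{n/d}$ of its elements, where $\kappa$ is a fixed constant. Their main results are as follows.

\begin{theorem}[\cite{CHIKR}]\label{old}
If $|A|>\sqrt q$, then $\vol(A^d)=\F_q$ for $d\ge4$, and $|\vol(A^3)|>q/2$. If $E\subset\F_q^3$ is product-like and $|E|\ge Cq^{15/8}$, then $\vol(E)=\F_q$.
\end{theorem}

Here $A^d$ is the Cartesian power. They also showed that any $E\subset\F_q^3$ with $|E|\ge Cq^2$ determines a positive proportion of the volumes.

For arbitrary sets and $d\ge3$, Vinh (\cite{V13}) proved that $\vol(E)=\F_q$ if $|E|\ge(d-1)q^{d-1}$. This was improved to $2q^{d-1}$ by Iosevich, Rudnev and Zhai (\cite{IRZ}), and to $q^{d-1}+O(q^2)$ for $d\ge4$ by Nguyen Van The (\cite{The}). For product sets, Vinh (\cite{V09}) obtained equidistribution results with the exponent $\frac d{2d-1}$ for $|A|$. See \cite{Ar} and \cite{KPSV} for the growth of $|\vol(A^d)|$ when $A$ is small.

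\subsection{Focus of this paper}
A hyperplane has $q^{d-1}$ elements and no non-zero volume, so the bounds for arbitrary sets are nearly optimal. They are nevertheless far from the threshold $q^{d/2}$ for product sets. We show that most of this gap disappears under the necessary assumption that $E$ spans $\F_q^d$. We then show that the subfield $\F_{\sqrt q}$ is the only obstruction, even a power of $q$ below the resulting thresholds.

The property of missing a volume passes to subspaces and quotients. We use this to bound the number of directions of $E$ in each dimension, and then apply a sum-product argument to sets that nearly attain the bound. This use of subspaces and quotients is familiar from extremal matroid theory; see, for example, \cite{GN}.

Throughout, $X\lesssim Y$ means $X\le CY$ for an absolute constant $C$. Constants in statements about product-like sets may depend on $\kappa$ and $d$.

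\section{Statement of results}

\subsection{The structure of large sets that miss a volume}

\begin{definition}
A \emph{direction} is a one-dimensional subspace. For $m\ge1$, let $P_m(E)$ be the set of directions containing at least $m$ non-zero vectors of $E$, and put $P(E)=P_1(E)$. Let $M(E)$ be the largest number of non-zero vectors of $E$ in one direction.
\end{definition}

\begin{definition}
Put $\theta_d=(q^{d/2}-1)/(q^{1/2}-1)$. If $q$ is a square, a \emph{Baer cone} is a set $\{sx:s\in\F_q,\ x\in V\}$, where $V$ is the $\F_{\sqrt q}$-span of a basis of $\F_q^d$. Its $\theta_d$ directions form a \emph{Baer subgeometry}.
\end{definition}

\begin{theorem}\label{main}
There are absolute constants $\epsilon>0$ and $q_0$ with the following property. Let $q\ge q_0$, let $E$ span $\F_q^d$, and assume one of the conditions
\begin{itemize}
\item[(a)] $d\ge5$ and $|P(E)|\ge q^{\frac{d-1}2-\epsilon}$;
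\item[(b)] $d=4$ and $|E|\ge q^{\frac32-\epsilon}\max\{M(E),\sqrt q\}$;
\item[(c)] $d=3$ and $|E|\ge q^{2-\epsilon}$.
\end{itemize}
Then $\vol(E)=\F_q$, or else $q$ is a square and $E$ is contained in a Baer cone.
\end{theorem}

This improves the first assertion of Theorem \ref{old} in two ways.

\begin{corollary}\label{product}
Let $d\ge4$.
\begin{itemize}
\item[(i)] If $q\ge q_0$ and $|A|\ge q^{\frac12-\frac\epsilon4}$, then $\vol(A^d)=\F_q$, unless $q$ is a square and $A\subset a\F_{\sqrt q}$ for some $a\in\F_q$.
\item[(ii)] If $E\subset\F_q^d$ is product-like and $|E|\ge Cq^{d/2}$ with $C$ sufficiently large, then $\vol(E)=\F_q$.
\end{itemize}
\end{corollary}

It also gives exact thresholds with no structural assumption.

\begin{corollary}\label{exact}
Let $q\ge q_0$ and let $E$ span $\F_q^d$. Then $\vol(E)=\F_q$ if
\begin{itemize}
\item[(i)] $d\ge5$ and $|P(E)|>\theta_d$, or
\item[(ii)] $d\ge3$ and $|E|>1+\frac{q-1}2\,\theta_d$.
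\end{itemize}
\end{corollary}

\begin{remark}
For square $q$, the set $\F_{\sqrt q}^d$ shows that (i) is best possible. If $q$ is also odd, every element of $\F_{\sqrt q}$ is a square in $\F_q$. The set $\{s^2x:s\in\F_q,\ x\in\F_{\sqrt q}^d\}$ then has exactly $1+\frac{q-1}2\theta_d$ elements, and all its volumes are squares. So (ii) is best possible for these fields.
\end{remark}

\subsection{Estimates valid in every field}

\begin{theorem}\label{allq}
Let $E$ span $\F_q^d$. Then $\vol(E)=\F_q$ if $d\ge2$ and $|E|>q^{\frac{d+1}2}$. The same holds if $d\ge5$ and $|P(E)|\ge Cq^{\frac{d-1}2}$, where $C$ is an absolute constant.
\end{theorem}

\begin{remark}
A set with more than $q^{d-1}$ elements spans. Hence for all $q$ and $d\ge3$, the condition $|E|>q^{d-1}$ implies $\vol(E)=\F_q$. This is the exact form of the results of \cite{V13}, \cite{IRZ} and \cite{The}.
\end{remark}

\subsection{Three dimensions}

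\begin{theorem}\label{three}
If $E\subset\F_q^3$ and $\vol(E)\ne\F_q$, then
$$|E|\lesssim q^{\frac53}+qM(E).$$
In particular, $\vol(E)=\F_q$ if $E$ is product-like and $|E|\ge Cq^{5/3}$, and $\vol(A^3)=\F_q$ if $|A|\ge Cq^{5/9}$. Moreover, every $E\subset\F_q^3$ with $|P(E)|\ge16q$ satisfies
$$|\vol(E)|\ge q-\frac{2q^2}{|E|}.$$
\end{theorem}

Since $|P(A^3)|\ge|A|^2$, the last assertion shows that $A^3$ misses at most $\sqrt q/32$ volumes when $|A|\ge4\sqrt q$.

\begin{theorem}\label{prime}
Let $p$ be prime. If $E\subset\F_p^3$ and $\vol(E)\ne\F_p$, then $|E|\lesssim p^{8/5}+pM(E)$. If $A\subset\F_p$ and $|A|\ge C\sqrt p\,(\log p)^{1/3}$ with $C$ sufficiently large, then $\vol(A^3)=\F_p$.
\end{theorem}

\begin{remark}
The natural conjecture for product-like sets in $\F_q^3$ is the exponent $\frac32$, and we do not prove it. Nor do we determine the true thresholds for non-square $q$, where Theorem \ref{main} saves a small power. Theorem \ref{prime} uses the recent incidence theorem of Lewko (\cite{Le}) and of Miao and Xie (\cite{MX}). None of the other results depends on it.
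\end{remark}

\section{Proof of the estimates valid in every field (Theorem \ref{allq})}

We write $r=\sqrt q$, whether or not this is an integer. Dimension always means linear dimension. Directions in $\F_q^d$ are regarded as points of the projective space $\PG(d-1,q)$. For a set of points $P$ and a point $y$, we write $P/y$ for the image of $P\setminus\{y\}$ in the quotient by $y$. Thus $|P/y|$ counts the lines joining $y$ to other points of $P$.

\subsection{Deficient sets}
Call $E$ \emph{deficient} if it spans the ambient space and misses a non-zero volume. This does not depend on the choice of volume form.

Let $E$ be deficient, and let $U$ be a non-zero proper subspace spanned by vectors of $E$. Then $E\cap U$ is deficient in $U$, and the image of $E$ is deficient in $\F_q^d/U$. To see this, fix some arguments of the determinant to be vectors of $E$ that form a basis of a complement of $U$, or of $U$, respectively. The remaining arguments give a volume form whose values on $E$ lie in $\vol(E)$.

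Let $n_d(m)$ be the maximum of $|P_m(E)|$ over deficient sets in dimension at most $d$, and put $n_d=n_d(1)$. It follows that for deficient $E\subset\F_q^d$, every subspace $U$ and every $y\in P(E)$,
\begin{equation}\label{minor}
|P_m(E)\cap U|\le n_{\dim U}(m),\qquad |P_m(E)/y|\le n_{d-1}(m).
\end{equation}

Call a hyperplane $H$ \emph{spanned} if $E\cap H$ spans it, and in that case let $v(H)\ge1$ be the number of non-zero volumes of $E\cap H$ in $H$. We have
$$\det(x^1,\dots,x^d)=x^1\cdot(x^2\wedge\dots\wedge x^d),$$
and the wedge products of vectors of $E\cap H$ give $v(H)$ non-zero normals to $H$. Applying Theorem \ref{incidence} to $E$ and the set of all these normals together with $0$, we get, for deficient $E$,
\begin{equation}\label{basic}
|E|\Big(1+\sum_{H\text{ spanned}}v(H)\Big)\le q^{d+1}.
\end{equation}
In particular, the proportion of hyperplanes that are spanned is at most $q^2/|E|$.

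Greene's matching theorem (\cite[Corollary 3]{Gr}; see also \cite{HW}) states that to the points $y$ of a finite spanning set one can assign distinct spanned hyperplanes $H_y\ni y$. Apply it to $P(E)$. Take a basis of $H_y$ from $E$ with one vector in the direction $y$, and vary that vector. This shows that $v(H_y)$ is at least the number of non-zero vectors of $E$ in the direction $y$. The second factor in (\ref{basic}) is therefore at least $|E|$, and so
\begin{equation}\label{size}
|E|\le q^{\frac{d+1}2}\quad\text{for every deficient }E\subset\F_q^d.
\end{equation}
This proves the first part of Theorem \ref{allq}.

\subsection{Three counting facts}
First, a uniformly random hyperplane $H$ contains a given point with probability $\pi=\frac{q^{d-1}-1}{q^d-1}\ge\frac1{2q}$. It contains two given points with probability $\frac{q^{d-2}-1}{q^d-1}\le\pi^2$. So $|P\cap H|$ has mean $\pi|P|$ and variance at most $\pi|P|$, and
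\begin{equation}\label{cheb}
\Pr\Big(|P\cap H|<\frac{|P|}{4q}\Big)\le\frac{8q}{|P|}.
\end{equation}
Second moment estimates of this kind are applied to volumes in \cite{IRZ} and \cite{The}.

Second, let $e_1,\dots,e_k$ be independent points of $\PG(k,q)$, spanning a hyperplane $H$. Place $H$ at infinity, with the $e_i$ as the directions of the axes. The Loomis--Whitney inequality (\cite{LW}) gives
\begin{equation}\label{lw}
|P\setminus H|^{k-1}\le\prod_{i=1}^k|P/e_i|.
\end{equation}

Third, if $Z$ is a set of pairwise non-proportional non-zero vectors, then
\begin{equation}\label{pin}
\sum_{y\in Z}|\{(z,z')\in Z^2:z-z'\in\F_qy\}|\le2|Z|^2,
\end{equation}
because a pair with $z\ne z'$ is counted for at most one $y$.

\subsection{The number of directions}
The last estimate of the next lemma is the second part of Theorem \ref{allq}.

\begin{lemma}\label{directions}
For $1\le m\le q$ we have
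\begin{align}
n_2(m)&\le q^{3/2}/m,\label{n2}\\
n_3(m)&\lesssim q+\min\{q^{3/2}m^{-1/2},\,q^2m^{-2}\},\label{n3}\\
n_4(m)&\lesssim q^{3/2}+q^{7/4}/m,\label{n4}\\
n_d&\lesssim r^{d-1}\quad\text{uniformly for }d\ge5.\label{nd}
\end{align}
\end{lemma}

\begin{proof}
The bound (\ref{n2}) follows from (\ref{size}). In the rest of the proof $E$ is deficient, $P=P_m(E)$ and $N=|P|$, so that $|E|\ge Nm$.

\smallskip\noindent\emph{Dimension three.}
We may assume $N\ge16q$. By (\ref{cheb}), at least $q^2/2$ two-dimensional subspaces $H$ contain some number $k\ge N/(4q)\ge4$ of points of $P$. For such $H$ we clearly have $v(H)\ge m$.

Let $Z$ consist of one vector of $E$ from each of these $k$ directions. By (\ref{pin}) and the Cauchy--Schwarz inequality, there is $y\in Z$ for which $z\mapsto y\wedge z$ takes at least $k/2$ values on $Z$. Hence also $v(H)\ge k/2-1\ge k/4$. Now (\ref{basic}) gives
$$Nm\cdot q^2\max\{m,N/q\}\lesssim q^4,$$
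which proves (\ref{n3}).

\smallskip\noindent\emph{Dimension four.}
Assume $N\ge Cq^{3/2}$ with $C$ large. By (\ref{minor}) and (\ref{n3}), no hyperplane contains more than $N/2$ points of $P$. Let
$$Q=\{y\in P:|P/y|\ge16q\}.$$
Three independent points of $P\setminus Q$ would give $N/2\le(16q)^{3/2}$ by (\ref{lw}). So $P\setminus Q$ is collinear, and $|Q|\ge N/2$.

By (\ref{cheb}) in the quotient, each $y\in Q$ lies in at least $q^2/2$ spanned hyperplanes. This gives at least $q^2|Q|/2$ incidences. There are at most $2q^3$ hyperplanes, so those with $|Q\cap H|<|Q|/(8q)$ account for at most $q^2|Q|/4$ incidences. Also
$$\sum_H|Q\cap H|^2\le(q^2+q+1)|Q|+(q+1)|Q|^2\lesssim q|Q|^2.$$
By Cauchy--Schwarz, there are $\gtrsim q^3$ spanned hyperplanes each containing $\gtrsim N/q$ points of $P$.

Cramer's rule, applied in a basis of $H$ taken from $E$, gives $|E\cap H|\le(v(H)+1)^3$. So these hyperplanes have $v(H)\gtrsim(Nm/q)^{1/3}$. By (\ref{basic}),
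$$Nm\cdot q^3(Nm/q)^{1/3}\lesssim q^5,$$
that is, $Nm\lesssim q^{7/4}$.

\smallskip\noindent\emph{Dimension five.}
From now on $m=1$. Suppose that $N\ge Cq^2$ with $C$ large. Each hyperplane contains at most $n_4\le N/10$ points of $P$, and the proportion of spanned hyperplanes is at most $1/C$. By (\ref{cheb}), some hyperplane that is not spanned contains at least $N/(4q)$ points of $P$. These lie in a three-dimensional subspace $U$, so $|P\cap U|\ge Cq/4$.

The hyperplanes through $U$ divide $P\setminus U$ into classes of size at most $N/10$. Group the classes into two disjoint sets $Q_1,Q_2$, each of size at least $N/3$. By (\ref{cheb}), all but a proportion $O(1/C)$ of the hyperplanes contain two points of $P\cap U$, a point of $Q_1$ and a point of $Q_2$. These four points are independent, since the last two are independent modulo $U$. So most hyperplanes are spanned, a contradiction.

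\smallskip\noindent\emph{Higher dimensions.}
By (\ref{minor}) and (\ref{lw}), $n_6\le n_5+n_5^{5/4}\lesssim r^5$. Let $d\ge7$ and suppose that $N\ge8r^{d-1}$. Fewer than half of the hyperplanes are spanned. By Chebyshev's inequality, at least three quarters of the hyperplanes contain $\pi N-2\sqrt{\pi N}$ or more points of $P$. One of these is not spanned. Since $\pi q\ge1-q^{1-d}$ and $\pi N\ge4q^{(d-3)/2}$, we obtain
$$n_{d-2}\ge\pi N-2\sqrt{\pi N}\ge\frac Nq\big(1-2^{-(d-3)/4}\big)^2.$$
Thus $a_d=n_d/r^{d-1}$ satisfies
$$a_d\le\max\big\{8,\ a_{d-1},\ (1-2^{-(d-3)/4})^{-2}a_{d-2}\big\}.$$
The product of the factors $(1-2^{-(d-3)/4})^{-2}$ over $d\ge7$ converges, so $a_d\lesssim1$.
\end{proof}

\section{Proof of the three-dimensional estimates (Theorem \ref{three} and Theorem \ref{prime})}

The directions that contain at most $M$ non-zero vectors of $E$ together contain at most $\sum_{1\le m\le M}|P_m(E)|$ of them, the sum being over integers. For deficient $E$ and $1\le M\le q$, Lemma \ref{directions} gives
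\begin{equation}\label{layers}
\sum_{1\le m\le M}|P_m(E)|\lesssim
\begin{cases}qM+q^{5/3}&\text{if }d=3,\\ q^{3/2}M+q^{7/4}\log q&\text{if }d=4.\end{cases}
\end{equation}
For $d=3$ we have used the first term of the minimum in (\ref{n3}) when $m\le q^{1/3}$, and the second otherwise.

\subsection{Proof of Theorem \ref{three}}
If $E$ does not span, then $|E|\le1+(q+1)M(E)$. If it is deficient, take $M=M(E)$ in (\ref{layers}). This proves the first bound. The two special cases follow because $M(E)\le\kappa|E|^{1/3}$ for product-like sets and $M(A^3)\le|A|$.

If $|P(E)|\ge16q$, then at least $q^2/2$ hyperplanes are spanned, by (\ref{cheb}). For each of them choose a non-zero wedge product $w_H$ of two vectors of $E\cap H$. Let $Y$ be the set of vectors $w_H/t$ with $t\notin\vol(E)$. These vectors are distinct, and $x\cdot y\ne1$ for $x\in E$, $y\in Y$. Theorem \ref{incidence} gives
$$|E|\cdot\frac{q^2}2\,(q-|\vol(E)|)\le q^4,$$
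as required.

\subsection{Proof of Theorem \ref{prime}}
By \cite[Theorem 1]{Le} (see also \cite{MX}), the number of incidences between $n$ points and $l$ lines in $\F_p^2$ is at most
\begin{equation}\label{st}
3(nl)^{2/3}+n+l+nl/p.
\end{equation}

Return to the proof of (\ref{n3}), with $m$ an integer. In $H$, take $m$ vectors of $E$ from each of the $k\ge4$ directions, so that $n=km$. Take the $l=k(v(H)+1)$ lines $\{z\in H:y\wedge z=s\}$, where $y\in Z$ and $s$ is a volume of $E\cap H$. There are $nk$ incidences, so (\ref{st}) gives $v(H)\gtrsim\min\{k\sqrt m,p\}$. By (\ref{basic}),
$$n_3(m)\lesssim p+p^{3/2}m^{-3/4}.$$
Use this for $m\le p^{2/5}$ and (\ref{n3}) for larger $m$. Summing over $m\le M(E)$ proves the first assertion.

For the second, remove $0$ from $A$ and put $E=A^3$. Taking $C$ large forces $p$ to be large and $|A|^2\ge p$. Let
$$\rho(\lambda)=|\{(a,b,c)\in A^3:c=a+\lambda b\}|,\qquad\Lambda_\tau=\{\lambda:\rho(\lambda)\ge\tau\}.$$
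Apply (\ref{st}) to $A\times A$ and the lines with slope in $\Lambda_\tau$ and intercept in $A$. For $\tau\ge4|A|^3/p$ the last two terms are absorbed, and we get $|\Lambda_\tau|\lesssim|A|^6/\tau^3$. Dyadic summation gives
$$|\{(y,z,z')\in E^3:z'-z\in\F_py\}|=\sum_\lambda\rho(\lambda)^3\lesssim|A|^6\log p+|A|^9p^{-2}.$$
By Cauchy--Schwarz, for some $y\in E$ the image of $E$ modulo $\F_py$ has $\gtrsim\min\{|A|^3/\log p,\,p^2\}$ elements. For large $C$ this exceeds $p^{3/2}$. By (\ref{size}) the image is not deficient, so neither is $E$. As $E$ spans, $\vol(E)=\F_p$.

\section{Proof of the structure theorem (Theorem \ref{main})}

In this section and the next, $K=q^\epsilon$, and $X\lessapprox Y$ means $X\le K^CY$ for a constant $C$ that does not depend on $q$ or $\epsilon$. Only finitely many such constants occur. We take $\epsilon$ small in terms of them, and then $q_0$ large. A subset of $\PG(k,q)$ is \emph{negligible} if it has $\lessapprox r^{k-1/8}$ points.

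The next lemma is proved in Section \ref{keysection}.

\begin{lemma}\label{key}
Let $2\le k\le7$ and let $P\subset\PG(k,q)$ satisfy $r^k\lessapprox|P|\lessapprox r^k$. Suppose that
\begin{itemize}
\item[(1)] every hyperplane meets $P$ in a negligible set;
\item[(2)] for every $y\in P$, all but a negligible subset of $P$ is covered by $\lessapprox r^{k-1}$ lines through $y$.
\end{itemize}
Then $q$ is a square, and some Baer subgeometry contains $\gtrapprox r^k$ points of $P$.
\end{lemma}

We also need a property of a Baer subgeometry $B$. An intersection of subspaces defined over $\F_r$ is defined over $\F_r$. So two distinct lines spanned by points of $B$ can meet only in $B$. Hence a point $w\notin B$ lies on at most one such line, and that line contains $r+1$ points of $B$. Therefore
\begin{equation}\label{outside}
|Q/w|\ge|Q|-r\qquad\text{if }Q\subset B\text{ and }w\notin B.
\end{equation}

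Let $E$ be a deficient set satisfying (a), (b) or (c), and put $k=d-1$.

\subsection{The dimensions $3\le d\le8$}
We shall find $m$ and a set $P\subset P_m(E)$ to which Lemma \ref{key} applies, with
\begin{equation}\label{gap}
n_{d-1}(m)\lessapprox r^{k-1/8}.
\end{equation}
This is enough. The lemma gives a Baer subgeometry $B$ with $|P\cap B|\gtrapprox r^k$. If there were a point $w\in P(E)\setminus B$, then (\ref{minor}) and (\ref{outside}) would give $n_{d-1}(m)\gtrapprox r^k$, contradicting (\ref{gap}). So $P(E)\subset B$.

By (\ref{minor}), condition (1) follows from (\ref{gap}), and both (1) and (2) follow from the stronger bound $n_{d-1}(m)\lessapprox r^{k-1}$.

\smallskip\noindent\emph{The case $d=3$.}
Take $m=q/K^2$ and $P=P_m(E)$. By (\ref{layers}) and (c), at least half of $E$ lies in the directions of $P$. So $|P|\gtrsim|E|/q\gtrapprox r^2$. Lemma \ref{directions} gives $|P|\lessapprox r^2$ and $n_2(m)\lessapprox r$.

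\smallskip\noindent\emph{The case $d=4$.}
Take $m=r/K^2$ and $P=P_m(E)$. Since $|E|\ge q^2/K$, (\ref{layers}) again shows that at least half of $E$ lies in the directions of $P$. So $|P|\gtrsim|E|/M(E)\gtrapprox r^3$. Lemma \ref{directions} gives $|P|\lessapprox r^3$ and $n_3(m)\lessapprox r^2$.

\smallskip\noindent\emph{The cases $d=6,7,8$.}
Take $m=1$ and $P=P(E)$, and use (\ref{nd}).

\smallskip\noindent\emph{The case $d=5$.}
Take $m=1$. Since $n_4\lesssim r^{7/2}$, (\ref{gap}) holds, and it remains to arrange (2). Let $Z\subset E$ consist of one vector from each direction of $P(E)$. Then $Z$ is deficient and $r^4\lessapprox|Z|\lesssim r^4$. By (\ref{pin}), for at least half of the $y\in Z$ there are at most $4|Z|$ pairs $(z,z')$ with $z-z'\in\F_qy$. Let $P$ be the set of directions of these $y$.

Fix such a $y$. The image $Z'$ of $Z$ modulo $\F_qy$ is deficient in dimension four. By (\ref{n4}), $P_{q^{1/4}}(Z')$ has $\lesssim r^3$ elements, and these correspond to lines through $y$. By (\ref{layers}), only $O(q^{7/4}\log q)$ vectors of $Z'$ lie outside these directions. By Cauchy--Schwarz, their preimage in $Z$ has size
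$$\lesssim\big(|Z|\,q^{7/4}\log q\big)^{1/2}\lesssim r^{15/4}(\log q)^{1/2}\lesssim r^{4-1/8}.$$
This proves (2).

\subsection{The dimensions $d\ge9$}
We halve the value of $\epsilon$ found above and reduce to $d=5$, so that the constants do not depend on $d$. Choose coordinates $x_0,\dots,x_k$ with respect to a basis contained in $E$. Let $X\subset\F_q^k$ be the part of $P(E)$ in the chart $x_0=1$. By (\ref{nd}),
$$|X|\ge|P(E)|-n_{d-1}\ge r^k/(2K).$$

Let $I\subset\{1,\dots,k\}$ have four elements. The projection of $E$ onto the coordinates in $\{0\}\cup I$ is deficient in dimension five. Points of $X$ with given coordinates in $I$ lie in a subspace of dimension $d-4\ge5$, so there are $\lesssim r^{k-4}$ of them. The projection therefore has $\gtrsim r^4/K$ directions. By the case $d=5$, $q$ is a square and the projection lies in a Baer cone.

This cone contains the five coordinate axes, so it is generated by the vectors with $x_i\in c_i\F_r$ for some $c_i\ne0$. Hence for $i\in I$, the $i$th coordinates of all points of $X$ lie in $(c_i/c_0)\F_r$. Every index belongs to some $I$, so $X$ lies in a Baer subgeometry $B$.

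A point $w\in P(E)\setminus B$ would give $|X|-r\le n_{d-1}\lesssim r^{k-1}$ by (\ref{minor}) and (\ref{outside}). This is false for large $q$. So $P(E)\subset B$, and Theorem \ref{main} follows.

\section{Proof of the key lemma (Lemma \ref{key})}\label{keysection}

\subsection{A sum-product estimate}
Let $\mathsf E(A,B)$ be the number of solutions of $a-a'=b-b'$ with $a,a'\in A$ and $b,b'\in B$. We use three standard results on non-empty finite subsets of an abelian group (see \cite{TV}, and \cite{Ru} for the last).
\begin{itemize}
\item The Balog--Szemer\'edi--Gowers theorem: if $L\ge2$ and $\mathsf E(A,B)\ge(|A||B|)^{3/2}/L$, there are $A'\subset A$ and $B'\subset B$ of relative densities at least $L^{-C}$ with $|A'-B'|\le L^C(|A||B|)^{1/2}$.
\item Ruzsa's triangle inequality: $|S-U||T|\le|S-T||T-U|$.
\item The Pl\"unnecke--Ruzsa inequality: $|X_1+\dots+X_h|\le|S|^{1-h}\prod_i|S+X_i|$.
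\end{itemize}
The next lemma is a form of the sum-product theorem. Its proof follows the ideas of \cite{BKT} and \cite{Bo}, and we include it to have the precise statement that we need.

\begin{lemma}\label{sp}
Let $A,B\subset\F_q$ with $|A|,|B|\lessapprox r$. Suppose that $\mathsf E(A,\lambda B)\gtrapprox r^3$ for $\gtrapprox r$ values of $\lambda\ne0$. Then $q$ is a square, and $|A\cap(a\F_r+b)|\gtrapprox r$ for some $a\ne0$ and $b$.
\end{lemma}

\begin{proof}
The energy bound forces $|A|,|B|\gtrapprox r$. Write $S\sim T$ if $|S|,|T|\gtrapprox r$ and $|S-T|\lessapprox r$. This relation is symmetric, passes to subsets of size $\gtrapprox r$, and is transitive along chains of bounded length by the triangle inequality.

For each of the given $\lambda$ there are $A_\lambda\subset A$ and $B_\lambda\subset B$ with $A_\lambda\sim\lambda B_\lambda$. The sets $A_\lambda\times B_\lambda$ have density $\gtrapprox1$ in $A\times B$. By Cauchy--Schwarz, there are a value $\mu$ and a set $\Lambda\ni\mu$ of $\gtrapprox r$ values such that
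$$|A_\lambda\cap A_\mu|\gtrapprox r,\qquad|B_\lambda\cap B_\mu|\gtrapprox r\qquad(\lambda\in\Lambda).$$
Put $S=A_\mu$. Since $S\sim S$ and $B_\mu\sim B_\mu$, for $\lambda\in\Lambda$ we have
$$S\sim A_\lambda\cap A_\mu\sim\lambda(B_\lambda\cap B_\mu)\sim\lambda B_\mu\sim(\lambda/\mu)S.$$

Call $\xi$ \emph{tame} if $|S-\xi S|\lessapprox r$. All elements of $\Xi=\{0\}\cup\mu^{-1}\Lambda$ are tame. Products and quotients of tame elements are tame by transitivity. The Pl\"unnecke--Ruzsa inequality with summands $-S,-S$ shows that $-1$ is tame. With summands $S,-\xi S,-\eta S$ it shows that a sum $\xi+\eta$ of tame elements is tame. Thus everything obtained from $\Xi$ by a bounded number of field operations is tame, with a uniform constant.

If $\xi\ne0$ is tame, then $\mathsf E(S,\xi S)\ge|S|^4/|S-\xi S|\gtrapprox r^3$. Only $|S|^2$ of these solutions have zero differences. So $\xi$ has $\gtrapprox r^3$ representations
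\begin{equation}\label{ratio}
\xi=\frac{s_1-s_2}{s_3-s_4},\qquad s_i\in S.
\end{equation}
In particular, there are $\lessapprox r$ tame elements.

Let $G$ be the set of quotients $(\xi_1-\xi_2)/(\xi_3-\xi_4)$ with $\xi_i\in\Xi$ and $\xi_3\ne\xi_4$. It contains $\Xi$, because $0,1\in\Xi$. Let $\zeta$ be a sum or a product of two elements of $G$. If $\zeta\notin G$, then $\Xi+\zeta\Xi$ consists of $|\Xi|^2\gtrapprox r^2$ distinct tame elements, which is impossible. Hence $G$ is a subfield. Since $r\lessapprox|G|\lessapprox r$, we have $q^{1/3}<|G|<q$. So $q$ is a square and $G=\F_r$.

The non-zero elements of $G$ have $\gtrapprox r^4$ representations (\ref{ratio}) in total. Hence for some $s_2$ and $s_3\ne s_4$, there are $\gtrapprox r$ elements $s_1\in S$ in $s_2+(s_3-s_4)G$.
\end{proof}

\subsection{The conclusion of the proof of Lemma \ref{key}}
Fix $e_1\in P$. By (2), at least half of $P$ lies on lines through $e_1$ that contain $\gtrapprox r$ points of $P$ each. By (1), we can choose points $e_2,\dots,e_k\in P$ on such lines so that $e_1,\dots,e_k$ are independent. Place the hyperplane that they span at infinity, and identify its complement with $\F_q^k$ so that $e_i$ is the direction of the $i$th axis.

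Remove from $P$ the points at infinity and the negligible sets that (2) associates with $e_1,\dots,e_k$. The remaining set $X\subset\F_q^k$ has $\gtrapprox r^k$ points. It meets at most $L\lessapprox r^{k-1}$ lines parallel to each axis.

\smallskip\noindent\emph{Claim.} Let $Y\subset X$ with $|Y|\gtrapprox r^k$, and let $1\le i\le k$. Then $q$ is a square, and $\gtrapprox r^k$ points of $Y$ have their $i$th coordinate in a single set $a_i\F_r+b_i$ with $a_i\ne0$.

\smallskip
Put $\tau=|Y|/(2kL)\gtrapprox r$. As long as some axis-parallel line contains at least one but fewer than $\tau$ of the remaining points of $Y$, delete those points. Each line is used at most once, so the final set $Y_1$ has at least $|Y|/2$ points. Every axis-parallel line that meets $Y_1$ contains at least $\tau$ of its points. By induction on the dimension, every non-empty slice $Y_1\cap\{x_l=a\}$ has at least $\tau^{k-1}$ points. The set $A_l$ of $l$th coordinates of $Y_1$ therefore satisfies
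$$|A_l|\le|P|/\tau^{k-1}\lessapprox r\qquad(1\le l\le k).$$

Let $j=1$ if $i\ne1$, and $j=2$ if $i=1$. The line through $e_i$ and $e_j$ contains $\gtrapprox r$ points of $P$. So, identifying each $e_l$ with a standard basis vector, the direction of $\lambda e_i+e_j$ belongs to $P$ for $\gtrapprox r$ values of $\lambda\ne0$. For each such $\lambda$, condition (2) and Cauchy--Schwarz give $\gtrapprox r^{k+1}$ pairs $x,x'\in Y_1$ for which $x-x'$ is a multiple of $\lambda e_i+e_j$. Such a pair is determined by its $k-2$ common coordinates and a solution of
$$x_i-x_i'=\lambda(x_j-x_j').$$
There are $\lessapprox r^{k-2}$ choices for the common coordinates, so $\mathsf E(A_i,\lambda A_j)\gtrapprox r^3$.

By Lemma \ref{sp}, $q$ is a square and some $a_i\F_r+b_i$ contains $\gtrapprox r$ elements of $A_i$. The corresponding slices of $Y_1$ contain $\gtrapprox r\tau^{k-1}\gtrapprox r^k$ points. This proves the claim.

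Applying the claim for $i=1,\dots,k$ in turn, we find $\gtrapprox r^k$ points of $X$ in $\prod_i(a_i\F_r+b_i)$. This product lies in the Baer subgeometry given by the basis $(1,b_1,\dots,b_k)$, $(0,a_1e_1),\dots,(0,a_ke_k)$ of $\F_q^{k+1}$. Lemma \ref{key} follows.

\section{Proof of Corollary \ref{product} and Corollary \ref{exact}}

\subsection{Product and product-like sets}
Let $a,b\in A$ be distinct, with $a\ne0$. Consider matrices whose last two rows agree except in the last column, where they have the entries $b$ and $a$. Subtracting these rows shows that
$$\vol(A^{d+1})\supset(a-b)\vol(A^d).$$
So it suffices to prove (i) for $d=4$. The set $A^4$ spans and $M(A^4)\le|A|$, so condition (b) holds. By Theorem \ref{main}, we may assume that $A^4$ lies in a Baer cone.

The span of $(a,a,a,a),(b,a,a,a)$ meets the span of $(a,b,a,a),(b,b,a,a)$ exactly in the first coordinate axis. So that axis lies in the cone, and by symmetry so do the other three. The cone also contains $(1,1,1,1)$, so it is the cone over $\F_r^4$. Hence $b/a\in\F_r$ for every $b\in A$. This proves (i).

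For (ii), taking $C$ large ensures that $q\ge q_0$, since $|E|\le q^d$. It also ensures that $E$ spans, and that
$$|P(E)|\ge\frac{|E|-1}{M(E)}\ge\frac{|E|^{1-1/d}}{2\kappa}>\theta_d.$$
Thus (a) or (b) holds, and $E$ has too many directions to lie in a Baer cone.

\subsection{The exact thresholds}
Part (i) of Corollary \ref{exact} is immediate from Theorem \ref{main}. For (ii), suppose that $E$ is deficient and $|E|>1+\frac{q-1}2\theta_d$. Since $M(E)<q$ and $\theta_d\ge q^{(d-1)/2}$, one of (a), (b), (c) holds if $q_0$ is large. So $E$ lies in a Baer cone, and $|P(E)|\le\theta_d$.

Take two non-proportional vectors $x^1,x^2\in E$ and extend them to a basis $x^1,\dots,x^d$ contained in $E$. Let $S_i=\{s\in\F_q^*:sx^i\in E\}$. Then
$$\vol(E)\supset\det(x^1,\dots,x^d)\,S_1S_2.$$
If $|S_1|+|S_2|>q-1$, then $S_1S_2=\F_q^*$ by the pigeonhole principle. So any two directions together contain at most $q-1$ non-zero vectors of $E$. Averaging over pairs of directions gives
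$$|E|\le1+\frac{q-1}2|P(E)|\le1+\frac{q-1}2\theta_d,$$
a contradiction.

\end{document}
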